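# Thermodynamic limit of statistical field theories deformed within different calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the thermodynamic limit of lattice field theories in which both the Boltzmann factor and the integral are deformed. The results are non-perturbative and include interacting polynomial actions in any dimension. For the basic-deformed calculus with $q<1$ and for the Kaniadakis calculus, we find the asymptotics, with prefactors, of the $N$-site partition function and of the correlators of every order. In the basic-deformed case the effective temperature locks to a geometric sequence, and the fields share a random scale with a discrete Gaussian exponent. In the Kaniadakis case the partition function grows factorially and the action condenses on a few sites with Poisson–Dirichlet shares. Both factorization over sites and the Wick theorem fail in these two theories. For a weak Kaniadakis deformation, the Wick theorem has a sharp threshold at $\kappa N=2$. Finally, we consider self-dual calculi whose integration density is monotone and has bounded logarithmic slope. We prove that the Wick theorem holds in the limit if and only if this density is constant, or tends to infinity, or tends to zero and varies slowly.

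## 1 Introduction

Complex systems are often described by replacing the Boltzmann factor with a deformed exponential [1–4]. Such an exponential comes with its own derivative and integral. The oldest example is the basic calculus of Jackson [5], which is adapted to discrete scale invariance [6]. Another is the calculus of Kaniadakis, which originates in relativistic kinematics [2,7].

Olemskoi, Borysov and Shuda [8] built statistical field theories on these calculi. Their explicit results are the partition function and variance of a free field on one site. They pass to $N$ sites by factorizing the generating functional, and invoke the limit $N\to\infty$ to justify the Wick theorem.

Related work treats one-dimensional Jackson integrals by Feynman diagrams [9], Wick theorems for $q$-commuting operators [10], and the perturbative renormalization group for generalized statistics [11]. For an undeformed integral, many-particle limits are the subject of the Maxwell principle [12,13] and of the equivalence of generalized ensembles [14]. To our knowledge, the $N$-site integrals that define the theories of [8] have not been evaluated, even for free fields.

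We evaluate them here as $N\to\infty$, with interactions included. The main tool is to write a weight as a mixture of Boltzmann factors, as in superstatistics [15]. The new effects come from the deformed integral. It contributes to the one-site partition function a log-periodic factor in the basic calculus and a logarithm in the Kaniadakis one, and these are raised to the power $N$.

Section 2 defines the models. Sections 3–5 treat the basic-deformed, finite-difference and Kaniadakis statistics; the principal results are Eqs. (15)–(17), (24) and (25). Section 6 establishes the criterion (29) for the Wick theorem. Section 7 discusses the results, and Appendix A studies a periodized Gamma integrand.

## 2 Preliminaries

For $0<q<1$ put $(x;q)_\infty=\prod_{k\ge0}(1-xq^k)$. The *basic exponential* and the *Jackson integral* are [5]

$$e_q(-s)=\frac1{(-(1-q)s;q)_\infty},\qquad s\ge0,\tag{1}$$

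$$\int f(x)\,d_qx=(1-q)\sum_{k\in\mathbb Z}q^k\left[f(q^k)+f(-q^k)\right].\tag{2}$$

The rule $e_q(x+y)=e_q(x)e_{1/q}(y)$, used for factorization in [8], is only symbolic. It requires powers of $x+y$ to be read as basic binomials [4]. For numbers it fails at second order, since $(x+y)^2\ne(x+y)(x+qy)$. We do not use it.

A *self-dual calculus* is specified by an odd function $u$ with continuous derivative $\rho=u'>0$:

$$e_\lambda(x)=e^{u(x)},\qquad d_\lambda x=\rho(x)\,dx.\tag{3}$$

The derivative $\rho^{-1}\partial_x$ leaves $e_\lambda$ invariant and inverts the integral. The finite-difference calculus, in the form adopted in [8], has $u=x/[1]_h$ with $[1]_h=h/\ln(1+h)$. The Kaniadakis calculus has $u=\kappa^{-1}\operatorname{arcsinh}\kappa x$.

As in [8], the theory with action $S$ on $N$ sites is the probability distribution

$$P_N(d\phi)=Z_N^{-1}e_\lambda(-S\{\phi\})\{d_\lambda\phi\},\qquad \{d_\lambda\phi\}=\prod_{i=1}^Nd_\lambda\phi_i.\tag{4}$$

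Its averages are denoted by $\langle\cdot\rangle$. Below, $C$ and $c$ are positive constants independent of $N$, and $\sim$ means that the ratio tends to one.

Fix an even integer $p\ge2$ and a coupling $g>0$. We consider actions $S\ge0$ such that

$$|S-H|\le C\sum_i\left(1+|\phi_i|^{p-1}\right),\qquad H:=g\sum_i|\phi_i|^p.\tag{5}$$

The *harmonic action* of [8] is $S=H$ with $p=2$. Condition (5) also covers the lattice $\phi^4$ model in any dimension, and every stable polynomial potential of higher degree with the usual gradient term. Positivity is arranged by adding a constant per site.

In the Kaniadakis case we allow a wider class of actions $S\ge0$:

$$S\ge cH-CN,\qquad |S-H|\le C\sum_i\left(1+|\phi_i|^{p-1}\right)+C\sum_{(i,j)}|\phi_i|^{p-1}|\phi_j|.\tag{6}$$

Here $(i,j)$ runs over ordered pairs of adjacent sites in a graph of bounded degree. This class contains the massive free field with gradient term. Class (5) corresponds to the graph with no edges.

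Hölder's inequality gives

$$\sum_i\left(1+|\phi_i|^{p-1}\right)\le N+N^{1/p}(H/g)^{1-1/p}\le CH^{1-1/(2p)}\quad\text{for }H\ge N^2.\tag{7}$$

We shall use the one-site quantities

$$z(\beta)=\int e^{-\beta g|x|^p}d_\lambda x,\qquad \nu_\beta(dx)=z(\beta)^{-1}e^{-\beta g|x|^p}d_\lambda x.\tag{8}$$

Finally, take the harmonic action and put $\sigma_N^2=\langle\phi_1^2\rangle$. We say that *the Wick theorem holds in the thermodynamic limit* if each joint moment of $\phi_1/\sigma_N,\phi_2/\sigma_N,\dots$ is finite for large $N$ and tends to the corresponding moment of independent standard Gaussian variables.

## 3 Basic-deformed statistics

Let $0<q<1$ and let $S$ obey (5). Put $\ell=\ln(1/q)$, $L=p\ell$, $c_q=(1-q)/\sqrt q$, and

$$\vartheta_j(y)=\sum_{k\in\mathbb Z}e^{-(y+kj\ell)^2/(2\ell)}.\tag{9}$$

This function is smooth and positive, with period $j\ell$. Jacobi's triple product [5] reads

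$$\sum_{k\in\mathbb Z}q^{k(k-1)/2}x^k=(q;q)_\infty(-x;q)_\infty(-q/x;q)_\infty .$$

Setting $x=(1-q)s$ and completing the square in $k$, we obtain

$$e_q(-s)=w(s)\,(-q/x;q)_\infty,\qquad w(s):=(q;q)_\infty\frac{e^{-y^2/(2\ell)}}{\vartheta_1(y)},\quad y=\ln(c_qs).\tag{10}$$

Hence $w(s)\le e_q(-s)\le1$, and $e_q(-s)/w(s)\to1$ as $s\to\infty$. We first solve the theory with weight $w(H)$ and then return to $e_q(-S)$.

By (2), the function

$$\psi(t)=\beta^{1/p}z(\beta),\qquad \beta=e^t,\tag{11}$$

has period $L$. Appendix A shows that it has exactly one maximum $t_*=\ln\beta_*$ per period, and that $b:=-(\ln\psi)''(t_*)>0$. We fix one such maximum.

Insert the identity $1=\Gamma(N/p)^{-1}\int_{\mathbb R}(\beta H)^{N/p}e^{-\beta H}dt$ into the integral over fields. If $\xi$ has law $\nu_\beta$, then $q^{-k}\xi$ has law $\nu_{\beta q^{pk}}$. We can therefore fold the $t$-axis onto one period. For any integrable observable $F$ this gives the exact formula

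$$\int F\,w(H)\{d_q\phi\}=A_N\int_{t_*-L/2}^{t_*+L/2}\!dt\;\psi(t)^N\,\mathbb E_\beta\sum_{k\in\mathbb Z}F(q^{-k}\xi)\,\omega_k(y).\tag{12}$$

Under $\mathbb E_\beta$ the variables $\xi_1,\dots,\xi_N$ are independent with law $\nu_\beta$, and now $y=\ln(c_qH\{\xi\})$. The remaining factors are

$$A_N=\frac{(q;q)_\infty\,q^{-N^2/(2p^2)}}{c_q^{N/p}\,\Gamma(N/p)},\qquad \omega_k(y)=\frac{e^{-(y+kL-\ell N/p)^2/(2\ell)}}{\vartheta_1(y)}.\tag{13}$$

If $F$ is homogeneous of degree $r$, the sum in (12) equals $F(\xi)\Omega_r(y)$. Completing the square once more,

$$\Omega_r(y):=\sum_kq^{-kr}\omega_k(y)=\exp\left[\frac rp\left(\frac{\ell N}p-y\right)+\frac{\ell r^2}{2p^2}\right]\frac{\vartheta_p\big(y-\ell(N+r)/p\big)}{\vartheta_1(y)}.\tag{14}$$

By Laplace's method, the measure $\psi^Ndt$ concentrates at $t_*$, and its mass is asymptotic to $\psi(t_*)^N\sqrt{2\pi/(bN)}$. The equation $\psi'(t_*)=0$ says that $g|\xi_1|^p$ has mean $1/(p\beta_*)$ under $\nu_{\beta_*}$. Its variance is bounded over one period of $t$. Chebyshev's inequality then gives

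$$y-y_N\to0\ \text{in probability},\qquad y_N:=\ln\frac{c_qN}{p\beta_*}.$$

We now justify replacing $y$ by $y_N$. For bounded $F$ it suffices that

$$\sum_k|\omega_k(y)-\omega_k(y_N)|\le C\min(1,|y-y_N|),$$

while $\Omega_0$ is bounded above and away from zero.

For a monomial $F$, Eq. (14) shows that $\Omega_r(y)/\Omega_r(y_N)$ tends to one in probability and is at most $C(H\{\xi\}/N)^{-r/p}$. For $m>0$ and $N\ge2pm$, the arithmetic–geometric mean and Jensen inequalities give

$$\mathbb E_\beta(H/gN)^{-m}\le\left(\mathbb E_\beta|\xi_1|^{-pm/N}\right)^N\le\left(\mathbb E_\beta|\xi_1|^{-1/2}\right)^{2pm}\le C.$$

So $F(\xi)\Omega_r(y)/\Omega_r(y_N)$ has a bounded second moment and is uniformly integrable. If $F$ involves a fixed number of sites, we may also replace $\nu_\beta$ by $\nu_{\beta_*}$, by continuity in $\beta$.

It remains to restore the true weight. From (1), $|d\ln e_q(-s)/d\ln s|=O(\ln s)$ at large $s$. Together with (5), (7) and (10), this gives

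$$e_q(-S)/w(H)=1+O\left(H^{-1/(2p)}\ln H\right)\quad\text{uniformly on }H\ge N^2.$$

The region $H<N^2$ contributes at most $e^{O(N\ln N)}$ with either weight, even in the presence of a monomial. This is negligible, because $A_N$ grows like $e^{cN^2}$. Applying (12) to $|F|$ shows that the total error is of lower order.

As a result, *the law of any fixed number of fields at distinct sites differs by $o(1)$, in total variation, from the law of $q^{-K}(\xi_1,\dots,\xi_n)$. The variables $K,\xi_1,\dots,\xi_n$ are independent, each $\xi_j$ has law $\nu_{\beta_*}$, and $K$ has the discrete Gaussian law*

$$\pi_N(k)=\frac{\omega_k(y_N)}{\Omega_0(y_N)}\propto q^{\,p^2(k-k_N)^2/2},\qquad k_N=\frac N{p^2}-\frac{y_N}{p\ell}.\tag{15}$$

*The partition function and the correlators are*

$$Z_N\sim A_N\,\psi(t_*)^N\sqrt{\frac{2\pi}{bN}}\;\Omega_0(y_N),\tag{16}$$

$$\left\langle\phi_{i_1}^{r_1}\cdots\phi_{i_n}^{r_n}\right\rangle=\big[\mu_{r_1}\cdots\mu_{r_n}+o(1)\big]\frac{\Omega_r(y_N)}{\Omega_0(y_N)},\tag{17}$$

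*where the sites are distinct, $r=\sum r_j$, and $\mu_m$ is the $m$-th moment of $\nu_{\beta_*}$.*

Thus the inverse temperature, which was integrated over a continuum, locks to the sequence $\beta_*q^{pk}$. The weights of these levels keep oscillating with $N$. Indeed, the fractional parts of $k_N$ are dense in $[0,1]$, as is seen by letting $N$ run over multiples of $p^2$.

For the harmonic action $\mu_2=1/(2g\beta_*)$, and (17) gives

$$\langle\phi_1^2\rangle\sim\frac{q^{-N/2}R_N}{(1-q)gN},\qquad \frac{\langle\phi_1^2\phi_2^2\rangle}{\langle\phi_1^2\rangle^2}\sim\frac1{qR_N^2},\qquad R_N=\frac{\vartheta_2(y_N-\ell N/2-\ell)}{\vartheta_2(y_N-\ell N/2)}.\tag{18}$$

The quantity $1/(qR_N^2)$ equals $\mathbb Eq^{-4K}/(\mathbb Eq^{-2K})^2$. This is a continuous periodic function of $k_N$ that exceeds one, so it stays bounded away from one. Both factorization and the Wick theorem therefore fail.

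For $q>1$ one has $e_q(-s)=\prod_{k\ge0}(1-q^{-k}s/s_0)$ with $s_0=q/(q-1)$. This function changes sign, and is cut off at $s_0$ [4]. The integral is (2) with $q$ replaced by $1/q$, up to a constant.

Take the harmonic action, and choose $\beta_N$ so that $g\xi^2$ has mean $s_0/N$ under $\nu_{\beta_N}$. The law of $\beta g\xi^2$ is periodic in $\ln\beta$. Hence $\beta_N$ is of order $N$, and the Berry–Esseen theorem applies uniformly. Under $\nu_{\beta_N}^{\otimes N}$ the event $1\le\sqrt N(1-S/s_0)\le2$ then has probability at least $c$.

On this event $e_q(-S)e^{\beta_N(S-s_0)}\ge e^{-C\sqrt N}$, and this expression never exceeds one. So $P_N$ has density at most $e^{C\sqrt N}$ with respect to $\nu_{\beta_N}^{\otimes N}$. By superadditivity of relative entropy, as in [16], a fixed marginal has relative entropy $O(N^{-1/2})$. The fields are thus asymptotically independent with law $\nu_{\beta_N}$. The Wick theorem still fails, because laws supported on rescaled copies of $\pm q^{\mathbb Z}$ cannot approach a Gaussian law.

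## 4 Finite-difference statistics

Here $e_h(-S)=e^{-S/[1]_h}$ and $d_hx=dx/[1]_h$. The distribution (4) is an ordinary Gibbs distribution at temperature $[1]_h$. For the harmonic action with $g=1/(2[1]_h\Delta^2)$, the fields are independent and Gaussian, with

$$Z_N=(2\pi\Delta^2)^{N/2},\qquad\langle\phi_1^2\rangle=[1]_h^2\Delta^2,\tag{19}$$

as found in [8].

No other calculus (3) factorizes at any $N\ge2$. By Maxwell's classical argument, independence for the harmonic action means $u(s+t)=u(s)+u(t)$ for $s,t\ge0$, so $u$ is linear.

## 5 Kaniadakis statistics

The calculus is even in $\kappa$, so we fix $0<\kappa\le1$ and write $a=1/\kappa$. Let $S$ obey (6). The function $\exp_\kappa(-s)$ is bounded by $(2\kappa s)^{-a}$ and is asymptotic to it as $s\to\infty$. This suggests the reference weight

$$w(H):=\frac{(2\kappa)^{-a}}{(1+H)^{a}}=\frac{(2\kappa)^{-a}}{\Gamma(a)}\int_0^\infty\beta^{a-1}e^{-\beta}e^{-\beta H}d\beta.\tag{20}$$

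If $X$ is a standard exponential variable, then $z(\beta)=2\,\mathbb E\,u\big((X/\beta g)^{1/p}\big)$. We have $0\le\operatorname{arcsinh}x-\ln2x\le1/(2x)$ for $x>0$, and $\mathbb E\ln X=-\gamma$, where $\gamma$ is Euler's constant. Hence

$$z(\beta)=\frac{2a}p\left[T+O(e^{-T/p})\right],\qquad T=\ln\frac B\beta,\quad B=\frac{(2\kappa)^pe^{-\gamma}}g.\tag{21}$$

Since $|x|\rho(x)$ increases to $a$, for $m>0$ we also have

$$z_m(\beta):=\int|x|^me^{-\beta g|x|^p}d_\kappa x\le\frac{2a}p\,\Gamma(m/p)(\beta g)^{-m/p},\tag{22}$$

with asymptotic equality as $\beta\to0$.

Mark $n\ge0$ distinct sites, no two of them adjacent in the graph of (6). Put $F=\prod_j|\phi_{i_j}|^{r_j}$ with $r_j>0$, and write $r=\sum r_j$ and $a_r=a-r/p$. Then

$$\int Fw(H)\{d_\kappa\phi\}=\frac{(2\kappa)^{-a}}{\Gamma(a)}\int_0^\infty\beta^{a-1}e^{-\beta}z(\beta)^{N-n}\prod_jz_{r_j}(\beta)\,d\beta.$$

This converges exactly when $a_r>0$. The same holds for the true weight, because $1+S$ and $1+H$ are comparable at fixed $N$.

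Let $a_r>0$. Since $z$ is decreasing, the range $T\le\sqrt N$ contributes at most $(C\sqrt N)^N$. On the range $T>\sqrt N$, the error in (21) changes $z^{N-n}$ by a factor $1+o(1)$. What remains is the Euler integral of $T^{N-n}e^{-a_rT}$, so

$$\int Fw(H)\{d_\kappa\phi\}\sim\frac{(2\kappa)^{-a}B^{a_r}}{\Gamma(a)\,g^{r/p}}\left(\frac{2a}p\right)^N\frac{(N-n)!}{a_r^{N-n+1}}\prod_j\Gamma(r_j/p).\tag{23}$$

Let $Q$ be the joint law of $(\beta,\phi)$ obtained by inserting (20) into $Fw(H)\{d_\kappa\phi\}$ and normalizing. Under $Q$ the fields are independent given $\beta$. The calculation above also shows that $T/N\to1/a_r$ in probability.

To restore the true weight, we prove that $S/H\to1$ in $Q$-probability. Put $Y_i=\beta g|\phi_i|^p$, so that $\beta H=\sum Y_i$. For $s\ge0$, Eqs. (21) and (22) give

$$\mathbb E_Q\left[e^{-s\beta H}\mid\beta\right]=\left[\frac{z((1+s)\beta)}{z(\beta)}\right]^{N-n}\prod_j\frac{z_{r_j}((1+s)\beta)}{z_{r_j}(\beta)}\to(1+s)^{-a}.$$

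So $\beta H$ converges in law to a strictly positive Gamma variable.

For $m>0$, the conditional mean of $Y_i^m$ is $O(1/T)$ at an unmarked site and $O(1)$ at a marked one. No edge joins two marked sites. The last sum in (6), multiplied by $\beta$, therefore has conditional mean $O(N/T^2+1/T)$, which tends to zero.

The region $H<N^2$ contributes at most $(C\ln N)^N$ with either weight, which is negligible against (23). On $H\ge N^2$, Eq. (7) controls the remaining sum in (6), and so $S/H\to1$. On this region $S\ge cH/2$ for large $N$, so the ratio $\exp_\kappa(-S)/w(H)$ is bounded. By bounded convergence,

$$\int F\,\big|\exp_\kappa(-S)-w(H)\big|\{d_\kappa\phi\}=o\left(\int Fw(H)\{d_\kappa\phi\}\right).$$

As a result, *for every action of the class (6),*

$$Z_N\sim\frac1{\Gamma(1+1/\kappa)}\left[\frac{(2\kappa)^{p-1}}{e^\gamma g}\right]^{1/\kappa}\left(\frac2p\right)^NN!\,.\tag{24}$$

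*An absolute moment of total degree $r$ is finite if and only if $\kappa r<p$. In that case, for distinct and pairwise non-adjacent sites,*

$$\Big\langle\prod_{j=1}^n|\phi_{i_j}|^{r_j}\Big\rangle\sim\left(\frac{e^{\gamma/p}}{2\kappa}\right)^r\frac{\prod_j\Gamma(r_j/p)}{(\kappa N)^n}\left(1-\frac{\kappa r}p\right)^{-(N-n+1)}.\tag{25}$$

For the class (5), the non-adjacency condition is vacuous. A correlator containing an odd power is of smaller order than (25), because $w(H)$ is even in each field.

For free fields with $\kappa<1$, we obtain

$$\langle\phi_i^2\rangle\sim\frac{e^\gamma}{4\kappa^3N}(1-\kappa)^{-N}.\tag{26}$$

This variance grows exponentially and, to leading order, does not depend on the curvature $g$. At $\kappa=1$ it is infinite for every $N$, including $N=1$. The fourth moment is infinite for $\kappa\ge1/2$. For $\kappa<1/2$ the kurtosis is of order $N[(1-\kappa)^2/(1-2\kappa)]^N$ and diverges.

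The case $F=1$ also describes typical configurations. Then $P_N$ is within $o(1)$ in total variation of the $\phi$-marginal of $Q$, and $T\sim\kappa N$, $z\sim2N/p$ in probability.

For $0<x<1$, the set $|u(\phi_i)|\le xN/p$ has $d_\kappa$-measure $2xN/p$. On it $Y_i\le Ce^{-T+\kappa xN}\to0$, so its $\nu_\beta$-probability tends to $x$. Thus *any fixed number of the variables $pu(\phi_i)/N$ become independent and uniform on $[-1,1]$.*

Next, $N$ times the conditional density of $Y_i$ equals

$$\frac{2N}{pz}\,|\phi|\rho(\phi)\,\frac{e^{-Y}}Y,\qquad |\phi|=(Y/\beta g)^{1/p}.$$

It tends to $ae^{-Y}/Y$ and is bounded by $(a+o(1))e^{-Y}/Y$. The points $Y_i$ therefore converge to a Poisson process with this limiting intensity. The points below $\delta$ have total mean at most $(a+o(1))\delta$, so the sum of the points converges jointly with them. The ranked points of this Poisson process, divided by their sum, define the Poisson–Dirichlet law with parameter $a$ [17].

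Thus *the ranked shares $g|\phi_i|^p/S$ converge to the Poisson–Dirichlet law with parameter $1/\kappa$.* An arbitrarily large fraction of the action sits on a number of sites that does not grow with $N$. The same family of laws arises for condensates in particle systems with size-dependent weights [18].

Finally, we ask how weak the deformation must be for free fields to remain Gaussian. Take $g=1/(2\Delta^2)$ and let $\kappa N\to\theta<2$.

First replace $d_\kappa\phi_i$ by $d\phi_i$. Then $\phi$ is $\sqrt{S/g}$ times an independent uniform unit vector, and $S$ has density proportional to $s^{N/2-1}\exp_\kappa(-s)$. The Mellin transform $\mathcal M(m)=\int_0^\infty s^{m-1}\exp_\kappa(-s)\,ds$ obeys [7]

$$\frac{\mathcal M(m+2)}{\mathcal M(m)}=\frac{m(m+1)}{1-\kappa^2(m+2)^2},\qquad0<m<\frac1\kappa-2.$$

So $(S/N)^{2k}$ has mean tending to $(4-\theta^2)^{-k}$ for every $k$. It follows that $S/N\to(4-\theta^2)^{-1/2}$ with all moments. The coordinates of the unit vector, multiplied by $\sqrt N$, become independent standard Gaussians with all moments.

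The omitted factor $\prod\rho(\phi_i)$ lies between $1-\kappa^2\Delta^2S$ and $1$. Since $\kappa^2N\to0$, it does not affect these limits. Hence *for $\theta<2$ the Wick theorem holds, with*

$$\langle\phi_1^2\rangle\to\frac{\Delta^2}{\sqrt{1-\theta^2/4}},\tag{27}$$

*whereas it fails if $\limsup\kappa N>2$.* The second statement follows from the necessary condition (31) below, because $s\rho(s)<1/\kappa$ for all $s$.

## 6 Generally deformed statistics

Consider any calculus (3) for which $\rho$ is monotone on $[0,\infty)$ and, for some $M$,

$$|\ln\rho(x)-\ln\rho(y)|\le M|\ln x-\ln y|,\qquad x,y>0.\tag{28}$$

Both calculi of Sections 4 and 5 qualify, with $M=1$. Recall that $\rho$ is *regularly varying* with index $\alpha-1$ if $\rho(tx)/\rho(x)\to t^{\alpha-1}$ as $x\to\infty$, for all $t>0$. It is *slowly varying* if $\alpha=1$ [19].

We show that *the Wick theorem holds in the thermodynamic limit if and only if*

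$$\rho\ \text{is constant},\quad\text{or}\quad\rho(\infty)=\infty,\quad\text{or}\quad\rho(\infty)=0\ \text{and}\ \rho\ \text{is slowly varying}.\tag{29}$$

We begin with necessity. Assume the Wick theorem and put $s_N=gN\sigma_N^2=\langle S\rangle$. Convergence of the fourth moments gives $S/s_N\to1$ in probability. The same is then true of $S'=S-g\phi_1^2$. Choose $\varepsilon_N\to0$ such that the event $|S'/s_N-1|\le\varepsilon_N$ has probability tending to one.

Let $f_N$ be the density of $\phi_1/\sigma_N$ conditioned on this event. Put

$$\rho_N(x)=\frac{\rho(\sigma_Nx)}{\rho(\sigma_N)},\qquad b_N=\frac{s_N\rho(s_N)}N.$$

Given the other fields, the density of $x=\phi_1/\sigma_N$ is proportional to $\rho_N(x)\exp[-u(S'+s_Nx^2/N)]$. Apply the mean value theorem and (28), and then average over the other fields. This gives, locally uniformly in $x,y>0$,

$$\frac{f_N(y)}{f_N(x)}=\frac{\rho_N(y)}{\rho_N(x)}\exp\left[-b_N(y^2-x^2)(1+o(1))\right].\tag{30}$$

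By (28) and the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which $\rho_N\to\bar\rho$ locally uniformly on $(0,\infty)$ and $b_N\to\bar b\in[0,\infty]$.

The laws $f_N\,dx$ converge to the standard Gaussian law. This excludes $\bar b=\infty$, which would make the mass of $[3,4]$ negligible against that of $[1,2]$. It then gives

$$\bar\rho(x)e^{-\bar b(x^2-1)}=e^{-(x^2-1)/2}.$$

Since $|\ln\bar\rho(x)|\le M|\ln x|$, we must have $\bar b=1/2$ and $\bar\rho=1$. Therefore

$$\frac{s_N\rho(s_N)}N=g\sigma_N^2\rho(s_N)\to\frac12,\qquad\frac{\rho(\sigma_Nx)}{\rho(\sigma_N)}\to1\quad\text{locally uniformly in }x>0.\tag{31}$$

Up to this point $\rho$ may depend on $N$, provided $M$ does not. This is the form used in Section 5.

Now let $\rho$ be fixed. If $0<\rho(\infty)<\infty$, the first relation in (31) keeps $\sigma_N$ bounded and away from zero. The second then forces $\rho$ to be constant.

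If $\rho(\infty)=0$, the first relation gives $s_N\to\infty$ and hence $\sigma_N\to\infty$. The second gives slow variation, provided that $R=\sigma_{N+1}/\sigma_N$ stays bounded. To prove this, we estimate $Z_{N+1}$ in two ways, writing $S$ for the action of the first $N$ sites.

On the set $S\ge s_N/2$, $|\phi_{N+1}|\le\sigma_N$, the extra site raises $u$ by at most $g\sigma_N^2\rho(s_N/2)\le C$. Hence

$$Z_{N+1}\ge c\,u(\sigma_N)Z_N.$$

On the other hand, the set $S\ge s_{N+1}/2$, $|\phi_{N+1}|\le\sigma_{N+1}$ has $P_{N+1}$-probability above $1/2$ for large $N$. By Markov's inequality,

$$\tfrac12Z_{N+1}\le2u(\sigma_{N+1})Z_N\,P_N(S\ge s_{N+1}/2)\le4u(\sigma_{N+1})Z_NR^{-2}.$$

For $R\ge1$, concavity of $u$ gives $u(\sigma_{N+1})\le Ru(\sigma_N)$. The two estimates imply $R\le8/c$, which completes the proof of necessity.

Sufficiency follows from a more general limit law. We treat two cases together:

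1. $\rho(\infty)=0$, $\rho$ is regularly varying with index $\alpha-1$, where $0<\alpha\le1$, and $S$ obeys (5).
2. $\rho(\infty)=\infty$ and $S=H$. Here we set $\alpha=1$.

Redefine $s_N$, and introduce a field scale $d_N$, by

$$s_N\rho(s_N)=\frac{\alpha N}p,\qquad gd_N^p\rho(s_N)=1,\qquad x_i=\frac{\phi_i}{d_N},\qquad\tau=\frac p{\alpha N}\sum_i|x_i|^p.\tag{32}$$

A solution $s_N$ exists because $s\rho(s)\to\infty$. We have $s_N\to\infty$ and $H=s_N\tau$. In case 1, $d_N\to\infty$, and (5) gives $S/s_N=\tau+O((1+\tau)/d_N)$. In case 2, $d_N\to0$.

In the new variables the unnormalized distribution is $e^{-Nv_N(S/s_N)}\prod_i\rho_N(x_i)\,dx_i$, where now

$$\rho_N(x)=\frac{\rho(d_Nx)}{\rho(d_N)},\qquad v_N(t)=\frac{u(ts_N)-u(s_N)}N=\frac\alpha p\int_1^t\frac{\rho(t's_N)}{\rho(s_N)}dt'.$$

In case 1 the function $x^{1-\alpha/2}\rho(x)$ is locally bounded and regularly varying with positive index. Its supremum over $[0,y]$ is therefore asymptotic to its value at $y$ [19, Sect. 1.5]. In case 2, $\rho$ is increasing and continuous at zero. These facts, together with (28) and dominated convergence, give in both cases

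$$\rho_N(x)\to|x|^{\alpha-1},\qquad\rho_N(x)\le C\left(|x|^{\alpha/2-1}+1+|x|^M\right),\tag{33}$$

$$\begin{aligned}v_N(t)&\ge(t^\alpha-1)/p-o(1)&&\text{uniformly for bounded }t\ge0,\\ v_N(t)&\ge c\,(t^{\alpha/2}-1)&&\text{for }t\ge1,\\ |v_N(t)|&\le C|t-1|&&\text{for }|t-1|\le1/2.\end{aligned}\tag{34}$$

Put $\zeta_N(t)=\int e^{-|x|^p/t}\rho_N(x)\,dx$. By (33), $\zeta_N(t)\to\zeta t^{\alpha/p}$ with $\zeta=2\Gamma(\alpha/p)/p$. Also $\zeta_N(t)\le Ct^{(M+1)/p}$ for $t\ge1$. Define

$$\hat\nu_N(dx)=\frac{e^{-|x|^p}\rho_N(x)\,dx}{\zeta_N(1)},\qquad\Lambda=\ln\zeta+\frac\alpha p.$$

For small $\delta$, on the shell $|\tau-1|\le\delta$ the unnormalized distribution equals

$$e^{N[\Lambda+O(\delta)+o(1)]}\;\hat\nu_N^{\otimes N}.\tag{35}$$

Under $\hat\nu_N^{\otimes N}$ we have $\tau\to1$ in probability. The total mass is therefore at least $e^{N[\Lambda-o(1)]}$.

For the upper bound, the set $\tau\le t$ has $\prod\rho_N\,dx$-measure at most $e^{\alpha N/p}\zeta_N(t)^N$. By (34), a layer $t-\varepsilon\le\tau\le t$ has mass at most

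$$\exp\left\{N\left[\Lambda+\frac{\ln t^\alpha+1-t^\alpha+\varepsilon^\alpha}p+o(1)\right]\right\}.$$

We have $\ln y+1-y<0$ for $y\ne1$. Finitely many thin layers thus show that any bounded range of $\tau$ outside the shell is exponentially negligible. For large $k$, the layer $k\le\tau\le k+1$ has mass at most $\big(Ck^{(M+1)/p}e^{-ck^{\alpha/2}}\big)^N$. Summing the layers gives, for each $m$ and $\delta$ and all large $N$,

$$\left\langle(1+\tau^m)\,\mathbf 1_{|\tau-1|>\delta}\right\rangle\le e^{-cN}.\tag{36}$$

Let $f$ be bounded and continuous. By Hoeffding's inequality, the average $N^{-1}\sum f(x_i)$ deviates from $\int f\,d\hat\nu_N$ by more than $\varepsilon$ with $\hat\nu_N^{\otimes N}$-probability at most $2e^{-c\varepsilon^2N}$. Take $\delta$ much smaller than $\varepsilon^2$ in (35), and use (36) off the shell. We conclude that *in cases 1 and 2 the empirical distribution of the fields $\phi_i/d_N$ converges in probability to the law*

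$$\frac p{2\Gamma(\alpha/p)}\,|x|^{\alpha-1}e^{-|x|^p}dx.\tag{37}$$

When $S=H$ the fields are exchangeable, so any fixed number of them become independent with this law. It remains to bound their moments.

Let $\tau'$ be $\tau$ with the first site omitted. On a thin shell, the inequality $\tau'<1/2$ forces $|x_1|^p\ge\alpha N/(4p)$. This event has $\hat\nu_N$-probability at most $Ce^{-\alpha N/(8p)}$. By (35), (36) and $|x_1|^p\le N\tau$, the complement of $\{\tau'\ge1/2,\ \tau\le2\}$ contributes $o(1)$ to every moment of $x_1$.

On the set $\{\tau'\ge1/2,\ \tau\le2\}$,

$$\frac{\partial\,[Nv_N(\tau)]}{\partial|x_1|^p}=\frac{\rho(\tau s_N)}{\rho(s_N)}\ge2^{-M}.$$

Given the other fields, the density of $x_1$ on this set is thus $\rho_N(x)\exp(-2^{-M}|x|^p)$ times a non-increasing function of $|x|$. Such a factor can only lower the normalized absolute moments. They are therefore bounded by (33), and all joint moments converge.

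For $p=2$ and $\alpha=1$ the law (37) is Gaussian. Together with Section 4, this proves the sufficiency of (29). For $p=2$ and $\alpha<1$, the limiting kurtosis is $1+2/\alpha$ instead of $3$.

## 7 Concluding remarks

The one-site results of [8] extend to the lattice by factorization in the finite-difference calculus. In the basic-deformed calculus with $q<1$ and in the Kaniadakis calculus they do not, and Eqs. (17) and (25) take the place of the Wick theorem. The logarithm of the partition function is then of order $N^2$ and $N\ln N$, respectively. One can postulate a product of one-site weights instead, but that defines a model different from (4).

The limits obtained are universal. At fixed deformation, the formulas depend on the action only through its leading power $p$ and coefficient $g$. In the $\phi^4$ model the mass and gradient terms drop out, because the deformed weight drives the fields to large amplitudes. A Gaussian starting point for perturbation theory is available under the criterion (29), or below the threshold $\kappa N=2$.

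Several cases are not covered. In the basic calculus these are intersite couplings of the top degree $p$, and interactions at $q>1$. In the Kaniadakis calculus we have not treated the borderline $\kappa N\to2$. The criterion (29) does not address non-monotone densities, or the Tsallis and Abe deformations.

## Appendix A

For $a>0$ define the periodized Gamma integrand

$$G_a(t)=\sum_{k\in\mathbb Z}h_a(t+kL),\qquad h_a(t)=\exp(at-e^t).\tag{A.1}$$

By (2) and (11), $\psi(t)=2(1-q)g^{-1/p}G_{1/p}(t+\ln g)$. We show that $G_a'$ has exactly two zeros per period, both simple. The counting of zeros by Rolle's theorem comes from the theory of variation-diminishing kernels on the circle [20].

Let $n(f)$ be the number of zeros of $f$ per period, counted with multiplicity, with $n(0)=\infty$. From $h_a'=ah_a-h_{a+1}$ we obtain

$$\left(e^{-at}G_a'\right)'=-e^{-at}G_{a+1}'.$$

Rolle's theorem gives $n(G_a')\le n(G_{a+1}')$, and likewise $n(G_a')\le n(G_a'')$. It is therefore enough to prove $n(G_a'')=2$ for all large $a$.

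Write $t=\ln a+x/\sqrt a$. The function $h_a''=h_a[(e^t-a)^2-e^t]$ is negative only between its two zeros, which tend to $x=\pm1$. For large $a$, every term of $G_a''$ is thus positive outside the window $|x|\le2$ and its translates.

Inside the window,

$$\frac{h_a(t+kL)}{h_a(\ln a)}=\exp[-a(e^s-1-s)],\qquad s=kL+\frac x{\sqrt a}.$$

The term $k=0$ tends to $e^{-x^2/2}$, together with its derivatives in $x$. For $|s|\ge L/2$ one has $e^s-1-s\ge c|s|$. The sum over $k\neq0$ and its first three derivatives are therefore exponentially small in $a$.

After rescaling, $G_a''$ converges in $C^1[-2,2]$ to $(x^2-1)e^{-x^2/2}$. So it has exactly two simple zeros in the window for large $a$.

It follows that $n(G_a')\le2$ for every $a>0$. A non-constant periodic function has a maximum and a minimum, and these account for both zeros. The maximum is thus unique in a period and non-degenerate, as required in Section 3.

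## References

1. C. Tsallis, J. Stat. Phys. **52**, 479 (1988)
2. G. Kaniadakis, Phys. Rev. E **66**, 056125 (2002)
3. J. Naudts, Physica A **340**, 32 (2004)
4. A. Lavagno, A.M. Scarfone, P. Narayana Swamy, J. Phys. A **40**, 8635 (2007)
5. V. Kac, P. Cheung, *Quantum Calculus* (Springer, New York, 2002)
6. D. Sornette, Phys. Rep. **297**, 239 (1998)
7. G. Kaniadakis, Entropy **15**, 3983 (2013); arXiv:1309.6536
8. A.I. Olemskoi, S.S. Borysov, I.A. Shuda, Eur. Phys. J. B **77**, 219 (2010); arXiv:1004.2629
9. R. Díaz, E. Pariguan, arXiv:math/0508395
10. K.N. Ilinski, G.V. Kalinin, A.S. Stepanenko, J. Phys. A **30**, 5299 (1997)
11. T.F.A. Alves, J.F. da Silva Neto, F.W.S. Lima, G.A. Alves, P.R.S. Carvalho, arXiv:2307.05467; P.R.S. Carvalho, arXiv:2506.05537
12. P. Diaconis, D. Freedman, Ann. Inst. H. Poincaré Probab. Stat. **23**, 397 (1987)
13. S.G.G. Johnston, J. Prochno, arXiv:2012.11568
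14. M. Costeniuc, R.S. Ellis, H. Touchette, B. Turkington, J. Stat. Phys. **119**, 1283 (2005)
15. C. Beck, E.G.D. Cohen, Physica A **322**, 267 (2003)
16. I. Csiszár, Ann. Probab. **12**, 768 (1984)
17. J.F.C. Kingman, J. R. Stat. Soc. B **37**, 1 (1975)
18. P. Chleboun, S. Gabriel, S. Grosskinsky, arXiv:2106.09625
19. N.H. Bingham, C.M. Goldie, J.L. Teugels, *Regular Variation* (Cambridge University Press, Cambridge, 1987)
20. J.C. Mairhuber, I.J. Schoenberg, R.E. Williamson, Rend. Circ. Mat. Palermo **8**, 241 (1959)
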